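\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\Qb{\overline{\mathbf{Q}}}
\def\Gm{\mathbf{G}_m}
\def\Aff{\mathbf{A}}
\def\PP{\mathbf{P}}
\def\calA{\mathcal{A}}
\def\calK{\mathcal{K}}
\def\calX{\mathcal{X}}
\def\rmh{\mathrm{h}}
\def\disc{\mathrm{disc}}
\def\ord{\mathrm{ord}}
\def\kod{\overline{\kappa}}

\newtheorem{theorem}[equation]{\indent Theorem}
\newtheorem{lemma}[equation]{\indent Lemma}
\newtheorem{corollary}[equation]{\indent Corollary}
\newtheorem{proposition}[equation]{\indent Proposition}

\begin{document}

\hfill{\it Claude. Autonomous unpublished manuscript}
\bigskip

\begin{center}
{\Large\bf Solving simultaneously Thue equations}

\smallskip
{\Large\bf with arbitrary exponential parameters}
\end{center}

\section*{Abstract}
Let $F(u;X,Y)$ be a binary form of degree $d\ge3$ whose coefficients are arbitrary Laurent polynomials in $u=(u_1,\dots,u_r)$, and let the $u_i$ run through the $S$-units of a number field. Using the effective form of Vojta's inequality, we show that every integer solution of $F(u;x,y)=m$ with nonzero discriminant is a specialization of a solution in rational functions, whose degree is bounded and whose logarithmic height is at most an effectively computable multiple of $\log(2|m|)$. Rational points on families of curves of genus $\ge2$ admit the same description. As a consequence, every family of Thue equations whose coefficients are power sums in one exponent can be solved completely. We also prove that, with twelve exponents, no algorithm can tell whether the family has an integer solution.

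\section{The main theorems}\label{S:main}

Let $T=\Gm^r$ be a torus with coordinates $u=(u_1,\dots,u_r)$. Let
$$
F(u;X,Y)\in\Qb[u_1^{\pm1},\dots,u_r^{\pm1}][X,Y]
$$
be a binary form of degree $d\ge3$, with discriminant $\disc(u)$. We wish to solve at once all the Thue equations
\begin{equation}\label{E:Thue}
F(u;x,y)=m,\qquad \disc(u)\ne0,
\end{equation}
in which the $u_i$ are units or $S$-units.

Levesque and Waldschmidt studied the form $a_0\prod_i(X-u_iY)$, where the $u_i$ are the conjugates of $\alpha\varepsilon$, the number $\alpha$ is fixed and $\varepsilon$ is a variable unit of $\Q(\alpha)$. They proved finiteness in \cite{LW1}. They obtained an effective bound, polynomial in $m$, when $\Q(\alpha)$ has at most one real embedding \cite{LW2}, and they conjectured such a bound for all fields \cite{LW3}. Another line of work began with the polynomial families of Thomas \cite{Th}; see also \cite{AMZ}. It includes certain split forms whose coefficients are linear recurrences, treated by Vukusic \cite{Vu} and Hilgart \cite{Hi}. These works start either from a fixed number field or from an explicit system of units in the varying field. For a general form $F$ neither is available.

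In general (\ref{E:Thue}) has infinitely many solutions, which come from identities. Let $V$ be a locally closed subset of $T\times\Aff^b$, defined over $\Qb$. A {\it functional solution} of $V$ is a rational map
$$
\psi:\Gm^s\dashrightarrow V,\qquad \psi(w)=\bigl(c\,\iota(w),\,x_1(w),\dots,x_b(w)\bigr),
$$
where $s\ge0$, $c\in T(\Qb)$, and $\iota:\Gm^s\to T$ is a homomorphism with finite kernel. Each of the $r+b$ coordinates of $\psi$ is given as a quotient of two polynomials. We say that $\psi$ has {\it type} $(\kappa,\Lambda)$ if these polynomials have degree $\le\kappa$, and if their coefficients generate a field of degree $\le\kappa$ and have absolute logarithmic height $\le\Lambda$. A point {\it lies on} $\psi$ if it equals $\psi(w)$ for some $w\in\Gm^s(\Qb)$ at which no denominator vanishes. When $s=0$, a functional solution is a single point. By Northcott's theorem, the functional solutions of a given type are finite in number and can be listed.

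\begin{theorem}\label{T:Thue}
Let $\delta\ge1$. There is an effectively computable constant $\kappa_1$, depending only on $F$ and $\delta$, with the following property. Let $K$ be a number field of degree $\le\delta$ and discriminant $D_K$, let $m\neq0$ and $Q\ge2$ be rational integers, and put $O=\Z_K[1/Q]$. Then every solution $(u,x,y)\in(O^\times)^r\times O^2$ of $(\ref{E:Thue})$ lies on a functional solution of $(\ref{E:Thue})$ of type
$$
\bigl(\kappa_1,\ \kappa_1\log|mQD_K|\bigr).
$$
\end{theorem}

No hypothesis is made on the signature, the Galois group or the units of the fields generated by the roots of $F(u;X,1)$. Thue--Mahler equations are included, since one may divide $F$ by an additional parameter. In genus $\ge2$ the integrality of the unknowns plays no role.

\begin{theorem}\label{T:genus}
Let $\delta\ge1$, and let $V\subset T\times\Aff^b$ be locally closed. Assume that each fibre of $V\to T$ is a finite union of points and of irreducible curves of geometric genus $\ge2$. There is an effectively computable constant $\kappa_2$, depending only on $V$ and $\delta$, such that, for $K$, $Q$, $O$ as above, every point of $V$ in $(O^\times)^r\times K^b$ lies on a functional solution of $V$ of type $(\kappa_2,\kappa_2\log|QD_K|)$.
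\end{theorem}

\begin{corollary}\label{C:rational}
There is an algorithm which, given $V$ as in Theorem $\ref{T:genus}$, a number field $K$ and generators of a finitely generated subgroup $\Gamma$ of $T(K)$, decides whether $V$ has a point in $\Gamma\times K^b$.
\end{corollary}

For $d\ge4$, these two statements apply to $F(u;x,y)=G(u)$ with $G(u)\disc(u)\neq0$, where $G$ is any Laurent polynomial.

We return to solutions in $\Z$. A {\it power sum} is a sequence $n\mapsto\sum_ic_i\gamma_i^n$, where the sum is finite, $c_i\in\Qb$ and $\gamma_i\in\Qb^\times$. The next theorem says that every family with such coefficients has, on residue classes, the analogue of the property that Thomas \cite{Th} called stable solvability.

\begin{theorem}\label{T:one}
Let $F_n(X,Y)$, $n\ge0$, be binary forms of degree $d\ge3$ whose coefficients are integer valued power sums, and let $m$ be a nonzero integer. One can compute integers $q\ge1$ and $n^*\ge0$ and, for each integer $a$ with $n^*\le a<n^*+q$, a finite set $\mathcal{L}_a$ of pairs of power sums, with the following property. If $k\ge0$ and $F_{a+qk}$ has nonzero discriminant, then the solutions in $\Z^2$ of
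$$
F_{a+qk}(x,y)=m
$$
are exactly the values at $k$ of the pairs in $\mathcal{L}_a$. For $d\ge4$ the same is true with an integer valued power sum $m(n)$ in place of $m$, at the indices where $m(n)\ne0$.
\end{theorem}

The equations with $n<n^*$ can be solved one at a time \cite{Ba}, so the whole family is solved. With several exponents, Theorem \ref{T:Thue} leaves one task: to find where the rational functions in its list take integer values. This task cannot be carried out in general.

\begin{theorem}\label{T:undec}
Let $K$ be a number field of degree $d\ge3$ and let $\mathcal{R}$ be a recursively enumerable set of positive integers. There is a binary form $F_{\mathbf n}(X,Y)$ of degree $d$, with coefficients in $\Z[2^{n_0},3^{n_0},\dots,2^{n_{12}},3^{n_{12}}]$, such that:

{\rm(i)} for all positive integers $n_0,\dots,n_{12}$, the form $F_{\mathbf n}$ is irreducible over $\Q$ and has a root generating $K$;

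{\rm(ii)} a positive integer $n_0$ belongs to $\mathcal{R}$ if and only if $F_{\mathbf n}(x,y)=1$ for some positive integers $n_1,\dots,n_{12}$ and some $(x,y)\in\Z^2$.

In particular, the existence of an integer solution is undecidable for families of Thue equations with twelve exponents.
\end{theorem}

\noindent{\bf Examples.} (a) The equation $x^3-(u+1)y^3=1$ has the functional solution $(u,x,y)=(w^3,-w,-1)$. For $u=2^n$ it gives an integer solution when $3$ divides $n$. This explains the homomorphism $\iota$ and the modulus $q$.

(b) When $d=3$, the constant $m$ cannot be replaced by a power sum. The curve $x^3+y^3=9$ has infinitely many rational points, and infinitely many of them are $2$-adically close to $(2,1)$. These have odd denominators, so each of them gives an integer solution of
$$
x^3+y^3=9(2^n-1)^3
$$
for infinitely many $n$. Finitely many functional solutions do not cover them.

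(c) Theorem \ref{T:one} fails for polynomial coefficients: the integer points of the surface $x^3-ny^3=1$ are Zariski dense, as one sees by taking $x\equiv1\pmod{y^3}$.
\medskip

Theorems \ref{T:Thue}, \ref{T:genus}, \ref{T:one} and Corollary \ref{C:rational} rest on the effective form of Vojta's inequality, proved in the recent preprint \cite{OA}; see also \cite{Al}. We quote it as Theorem \ref{T:Vojta}. The resulting constants are computable, but we do not make them explicit. Theorem \ref{T:undec} is independent of \cite{OA}.

The case $b=0$ of Theorem \ref{T:genus} is an effective version of Laurent's theorem \cite{La}, and we claim no novelty for it. It comes from the descent on exceptional sets which is used for the Skolem problem in \cite{Go,Kr}. That case already gives the bound of \cite{LW2} for every signature (\S\ref{S:twists}).

For general families the difficulty is that Vojta's inequality bounds heights only on varieties of log general type. In \S\S\ref{S:split}--\ref{S:reductions} we split off a torus from each variety which is not of this type, following the proof of Kawamata's structure theorem for finite covers \cite{Ka2}. This splitting is only birational, and it may destroy integrality, as in Example (b). The main step is \S\ref{S:descent}, where we show that integrality can be preserved for the equation $F=1$.

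\section{Tools}\label{S:tools}

Varieties are given by equations over $\Qb$. We use freely the fact that irreducible components, images, resolutions of singularities and the constants in the standard comparisons of heights can be computed.

\subsection{Varieties over a torus}

A {\it $T$-variety} is an irreducible closed subvariety $Z$ of some $T\times\Aff^a\times\PP^b$. We write $\calA(Z)$ for the $\Qb$-subalgebra of $\Qb(Z)$ generated by the $u_i^{\pm1}$ and the coordinates of $\Aff^a$. The height $\rmh(P)$ of a point is the sum of the heights of its $r+a$ first coordinates and of its component in $\PP^b$.

A point $P$ is a {\it $(\delta,Q)$-point} if the field $\Q(P)$ has degree $\le\delta$ and is unramified outside $Q$, and if the $u_i^{\pm1}$ and the coordinates of $\Aff^a$ take at $P$ values which are integral over $\Z[1/Q]$.

For any irreducible variety $Z$, choose a proper birational morphism $\calX\setminus\Delta\to Z$, where $\calX$ is smooth and projective and $\Delta$ is a reduced divisor with simple normal crossings. Let $\calK$ be a canonical divisor of $\calX$. The logarithmic Kodaira dimension $\kod(Z)$ is the Iitaka dimension of $\calK+\Delta$. The variety $Z$ is of {\it log general type} if $\kod(Z)=\dim Z$. Points are of log general type. A curve of log general type is called {\it hyperbolic}.

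By the {\it generic fibre} of a morphism $Z\to T$ we mean its geometric generic fibre over the closure of the image.

\subsection{Vojta's inequality}

The following inequality was conjectured by Vojta \cite{Vo}. Its effective form is Theorem A of \cite{OA}.

\begin{theorem}\label{T:Vojta}
Let $\calX$ be a smooth projective variety over a number field $k$, let $\Delta$ be a simple normal crossings divisor and $A$ an ample divisor. Fix a finite set $S$ of places containing the archimedean ones, a model over the $S$-integers, and height functions. Given $\delta\ge1$ and a rational $\epsilon>0$, one can compute a proper closed subset $\Sigma\supset\Delta$ and a constant $\kappa$ such that
$$
\rmh_{\calK+\Delta}(P)\le N_S^{(1)}(\Delta,P)+\frac{\log|D_{k(P)}|}{[k(P):\Q]}+\epsilon\,\rmh_A(P)+\kappa
$$
for all algebraic points $P\notin\Sigma$ with $[k(P):k]\le\delta$.
\end{theorem}

Here $N_S^{(1)}(\Delta,P)$ is the sum of $[k(P):\Q]^{-1}\log\mathrm{N}\mathfrak p$ over the primes $\mathfrak p$ of $k(P)$, not above $S$, at which $P$ meets $\Delta$.

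\begin{corollary}\label{C:height}
Let $Z$ be a $T$-variety of log general type and let $\delta\ge1$. One can compute a proper closed subset $\Sigma$ of $Z$ and a constant $\kappa_3$ such that, for every $Q\ge2$, each $(\delta,Q)$-point $P$ of $Z\setminus\Sigma$ satisfies $\rmh(P)\le\kappa_3\log Q$.
\end{corollary}

\begin{proof}[\indent Proof]
We may assume $\dim Z>0$. Let $\overline Z$ be the closure of $Z$ in $(\PP^1)^{r+a}\times\PP^b$. Take a resolution $\calX\to\overline Z$ on which the inverse image $\Delta$ of $\overline Z\setminus Z$ has simple normal crossings. Choose an ample divisor $A$ with $\rmh\le\rmh_A+O(1)$. Since $\calK+\Delta$ is big, we can find $n\ge1$ and an effective divisor $G$ with $n(\calK+\Delta)\sim A+G$.

Discard $G$ and the locus where the resolution is not an isomorphism. If $S$ is large enough, a $(\delta,Q)$-point meets $\Delta$ outside $S$ only at primes dividing $Q$, so $N_S^{(1)}(\Delta,P)\le\log Q$. By the Dedekind--Hensel bound, the discriminant term is $O(\log Q)$. It remains to apply Theorem \ref{T:Vojta} with $\epsilon=1/(2n)$.
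\end{proof}

\subsection{The logarithmic Kodaira dimension}

We need three classical results. They hold over any algebraically closed field $\Omega$ of characteristic zero.
\smallskip

(I) (Iitaka \cite[Chap.~11]{Ii}.) If $\kod(Z)\ge0$, there are a proper birational morphism $Z^*\to Z$ with $Z^*$ smooth, and a dominant morphism $Z^*\to I$ with $\dim I=\kod(Z)$, whose geometric generic fibre $W$ is irreducible and satisfies $\kod(W)=0$.

(II) (Kawamata \cite{Ka1}.) If $Z\to B$ is a dominant morphism of smooth varieties whose general fibre is an irreducible curve $C$, then $\kod(Z)\ge\kod(C)+\kod(B)$.

(III) (Kawamata \cite[Theorem 28]{Ka2}.) If $W$ is smooth and quasi-projective and $\kod(W)=0$, then the quasi-Albanese map of $W$ is dominant and has irreducible general fibres.

\begin{lemma}\label{L:kappa}
Let $Z\to T$ be a morphism over $\Omega$, with $Z$ irreducible. If its generic fibre is finite, then $\kod(Z)\ge0$. If the components of its generic fibre are hyperbolic curves, then $\kod(Z)\ge1$.
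\end{lemma}

\begin{proof}[\indent Proof]
In the first case, some exterior product of the $du_i/u_i$ is a nonzero logarithmic form of top degree. In the second case, let $B$ be a smooth variety, proper over $T$, whose function field is the algebraic closure of $\Omega(u)$ in $\Omega(Z)$. After a proper birational modification, $Z$ is smooth and maps to $B$. The first case gives $\kod(B)\ge0$, and (II) concludes the proof.
\end{proof}

\subsection{Pluricanonical forms on a torus}

Let $H=\Gm^s$ have coordinates $w_1,\dots,w_s$, where $s\ge1$. Put
$$
\partial=(\PP^1)^s\setminus H,\qquad \omega=\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_s}{w_s}\cdotp
$$

\begin{lemma}\label{L:forms}
Let $b$ be a nonzero Laurent polynomial over $\Omega$, and let $p:\calX\to(\PP^1)^s$ be a birational morphism with $\calX$ smooth and projective. Let $\Delta$ be a reduced simple normal crossings divisor containing $p^{-1}(\partial)$ and the strict transform of each component of $\{b=0\}\subset H$. Then, for $n$ large and every monomial $w^\alpha$ occurring in $b$, the form $(w^\alpha/b)\,\omega^{\otimes n}$ is a section of $n(\calK+\Delta)$.
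\end{lemma}

\begin{proof}[\indent Proof]
The form $\omega$ is a section of $\calK+\Delta$. It suffices to show that $w^\alpha/b$ has no pole along a prime divisor $P$ on which this section does not vanish.

Suppose $P\not\subset\Delta$. Then $p$ is \'etale at the generic point of $P$, so $P$ is the strict transform of a divisor of $H$. This divisor is not a component of $\{b=0\}$, and $\ord_P(w^\alpha/b)=0$.

Suppose $P\subset\Delta$. Then $\omega$ has a simple pole along $P$, so the numbers $\ord_Pw_i$ are not all zero. After a monomial change of coordinates, $\ord_Pw_1>0$ and $\ord_Pw_i=0$ for $i\ge2$. The residue of $\omega$ is nonzero, so $w_2,\dots,w_s$ restrict to algebraically independent functions on $P$. Hence the terms of least order in $b$ do not cancel, and $\ord_Pb\le\ord_Pw^\alpha$.
\end{proof}

\section{Splitting off a torus}\label{S:split}

\begin{proposition}\label{P:split}
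Let $Z$ be a $T$-variety whose generic fibre is finite or is a union of hyperbolic curves. Suppose that $Z$ is not of log general type. Then there exist an isogeny $\phi:H\times T'\to T$ with $H=\Gm^s$ and $s\ge1$, a finitely generated extension $k$ of $\Qb$, a point $u'\in T'(k)$, and an embedding of $\Qb(Z)$ in the field of rational functions $k(w)=k(w_1,\dots,w_s)$, such that
$$
u=\phi(w,u'),\qquad k(w)=\Qb(Z)(w,u'),\qquad \calA(Z)\subset k[w^{\pm1}].
$$
\end{proposition}

\begin{proof}[\indent Proof]
Lemma \ref{L:kappa} gives $\kod(Z)\ge0$. Take $Z^*$, $I$ and $W$ as in (I). Then $W$ is a smooth variety of dimension $s\ge1$ over an algebraic closure $\Omega$ of $\Qb(I)$, and $\Qb(Z)\subset\Omega(W)$.

The generic fibre of $W\to T_\Omega$ is finite. Otherwise, the generic fibre of $Z$ would be a curve and $\Qb(I)$ would be algebraic over $\Qb(u)$. The generic fibres of $W\to T_\Omega$ and $Z^*\to T$ would then have the same components, up to extension of scalars, and Lemma \ref{L:kappa} would give $\kod(W)\ge1$.

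The map $W\to T_\Omega$ factors through the quasi-Albanese map. By (III), the latter is therefore birational. Its target admits a homomorphism to $T$ with finite kernel, hence is a torus $H=\Gm^s$. We obtain a birational morphism $w:W\to H_\Omega$ with
$$
u=\iota(w)\,u',
$$
where $\iota:H\to T$ has finite kernel and $u'\in T(\Omega)$. Choose a subtorus $T'$ with $T=\iota(H)\times T'$. After translating $w$, we have $u'\in T'(\Omega)$. The displayed formula defines $\phi$.

The field $\Qb(Z)(w,u')$ lies between $\Qb(I)(w)$ and $\Omega(w)$. By Galois theory it equals $k(w)$ for some finite extension $k\subset\Omega$ of $\Qb(I)$. The coordinates of $u'$ lie in $k(w)\cap\Omega=k$.

Finally, let $f\in\calA(Z)$, and write $f=a/b$ with coprime $a,b\in\Omega[w^{\pm1}]$. Choose a smooth projective compactification $\calX$ of $W$ whose boundary $\Delta$ has simple normal crossings, and on which $w$ extends to a morphism to $(\PP^1)^s$. Since $f$ is regular on $W$, the strict transforms of the components of $\{b=0\}$ lie in $\Delta$. If $b$ had two monomials, Lemma \ref{L:forms} would give two independent sections of some $n(\calK+\Delta)$, contradicting $\kod(W)=0$. Thus $f\in\Omega[w^{\pm1}]\cap k(w)=k[w^{\pm1}]$.
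\end{proof}

{\bf Remark.} The last step is a case of the complement to (III) given in \cite{MPT}.

\section{Reductions}\label{S:reductions}

Let $Z$ be a $T$-variety and $Z'$ a $T'$-variety, and let $u'$ denote the coordinates of $T'$. We say that $Z$ {\it reduces to} $Z'$ if there are an isogeny $\phi:\Gm^s\times T'\to T$ with $s\ge0$, and an embedding of $\Qb(Z)$ in the function field $\Qb(Z')(w)$ of $\Gm^s\times Z'$, such that
\begin{equation}\label{E:reduction}
u=\phi(w,u'),\quad \Qb(Z')(w)=\Qb(Z)(w,u'),\quad \calA(Z')\hbox{ is integral over }\calA(Z).
\end{equation}
This relation is reflexive and transitive. The coordinates of $(w,u')$ and their inverses are always integral over $\calA(Z)$, because $\phi$ is finite.

\begin{proposition}\label{P:genus}
Let $Z$ be a $T$-variety whose generic fibre is finite or is a union of curves of geometric genus $\ge2$. Then $Z$ reduces to a variety of log general type.
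\end{proposition}

\begin{proof}[\indent Proof]
We use induction on $\dim Z$. If $Z$ is not of log general type, apply Proposition \ref{P:split}. Choose a projective model of $k$ in some $\PP^{b'}$, and let $Z'\subset T'\times\PP^{b'}$ be the closure of the graph of $u'$. Then $\calA(Z')=\Qb[u'^{\pm1}]$, so $Z$ reduces to $Z'$, and $\dim Z'<\dim Z$. After an extension of scalars, the components of the generic fibres of $Z$ and $Z'$ are birational. Hence the induction hypothesis applies to $Z'$.
\end{proof}

\section{Descent of a Thue equation}\label{S:descent}

The preceding proof discards the affine coordinates. For a cubic equation we must keep them. We therefore introduce a class of integral models which is stable under the removal of a torus.

A {\it Thue datum} over $T$ is a triple $(R,L,F)$ of the following kind.
\begin{itemize}
\item $R$ is a normal domain which is a finite $\Qb[u^{\pm1}]$-algebra. The structure map need not be injective. We write $E$ for the fraction field of $R$.
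\item $L$ is an $R$-submodule of $E^2$, generated by finitely many vectors $e_1,\dots,e_n$ which span $E^2$.
\item $F\in E[X,Y]$ is a form of degree $d\ge3$ with nonzero discriminant, which is {\it integral on $L$}: this means $F(t_1e_1+\dots+t_ne_n)\in R[t_1,\dots,t_n]$.
\end{itemize}
Let $L^\vee$ be the finitely generated $R$-module of linear forms $\lambda\in EX+EY$ with $\lambda(L)\subset R$. We denote by $Z(R,L,F)$ the affine $T$-variety whose coordinate ring is
$$
\calA=R[L^\vee]\subset E[X,Y]/(F-1).
$$
Its fibre over $E$ is the curve $C:F=1$. The projective closure of $C$ is a smooth plane curve with $d$ distinct points at infinity. So $C$ is geometrically irreducible and hyperbolic.

\begin{proposition}\label{P:Thue}
Every variety $Z(R,L,F)$ reduces to a variety of log general type.
\end{proposition}

\begin{proof}[\indent Proof]
Suppose that $Z=Z(R,L,F)$ is not of log general type, and take $\phi$, $k$, $w$, $u'$ from Proposition \ref{P:split}. We shall construct a Thue datum $(R',L',F')$ over $T'$, whose variety has function field $k$, such that $Z$ reduces to $Z(R',L',F')$. Induction on the dimension then finishes the proof.
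\smallskip

{\it Step 1: the base.} Let $E'$ be the algebraic closure of $\Qb(u')$ in $k$, and let $R'$ be the integral closure of $\Qb[u'^{\pm1}]$ in $E'$. The field $\tilde E=E(w,u')$ is finite over $E$, and $k(w)$ is the function field of $C$ over $\tilde E$. Both $\tilde E$ and $E'(w)$ are algebraic over $\Qb(w,u')$ and algebraically closed in $k(w)$. Hence $\tilde E=E'(w)$.

The domain $\tilde R=R[w^{\pm1},u'^{\pm1}]$ contains $R$ and is a quotient of the finite \'etale $R$-algebra obtained by pulling back $\phi$. Since $R$ is normal, $\tilde R$ is a direct factor of this algebra. It is therefore normal, and finite and flat over $R$. Being the integral closure of $\Qb[w^{\pm1},u'^{\pm1}]$ in $\tilde E$, it satisfies
$$
\tilde R=R'[w^{\pm1}].
$$

{\it Step 2: the form.} Each point at infinity of $C$ is a pole of some $\lambda\in L^\vee$. Since $\lambda\in k[w^{\pm1}]$, it is also a pole of some element of $k$. Every place of $k/E'$ has a unique extension to $k(w)/E'(w)$, and this extension is unramified. Consequently the divisor at infinity of $C$ comes from a divisor of $k/E'$.

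The Riemann--Roch space of the divisor at infinity is spanned over $\tilde E$ by $1,X,Y$, because a smooth plane curve is linearly normal. This space therefore has a basis $1,\xi,\eta$ contained in $k$. Now $\xi,\eta$ are affine coordinates in which $C$ has an equation over $E'$. The tangents to $C$ at its points at infinity have exactly one common point, namely $X=Y=0$. The coordinates $\xi,\eta$ of this point are thus in $E'$, and we may assume that they vanish. Then $\xi,\eta$ are linear forms in $X,Y$, and we can write
$$
F(X,Y)=F'(\xi,\eta).
$$
The polynomial $F'-1$ is proportional to a polynomial over $E'$ and has constant term $-1$. Hence $F'$ has its coefficients in $E'$. Moreover $k=E'(\xi,\eta)$, since the two fields become equal on adjoining $w$. From now on we write vectors in the coordinates $\xi,\eta$.
\smallskip

{\it Step 3: the module $L$ has no pole in $w$.} Put $A=E'[w^{\pm1}]$. We claim that $L\subset A^2$. Since $\xi,\eta$ are linearly independent over $E'$, the inclusion $L^\vee\subset k[w^{\pm1}]=k\otimes_{E'}A$ gives
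$$
L^\vee\subset A\xi+A\eta.
$$
Let $O_v$ be the localization of $A$ at a prime element. It is a localization of $\tilde R$, hence flat over $R$. So $L^\vee O_v$ is the dual of the lattice $LO_v$, and we deduce $LO_v\supset O_v^2$.

Let $M$ be a matrix whose columns form a basis of $LO_v$. Then $M^{-1}$ has its entries in $O_v$. Since $F$ is integral on $L$, the form $F'\circ M$ has its coefficients in $O_v$. Its discriminant is
$$
(\det M)^{d(d-1)}\,\disc(F'),
$$
and $\disc(F')\in E'^\times$ is a unit of $O_v$. It follows that $\det M\in O_v$, so $LO_v=O_v^2$. As $A$ is the intersection of the rings $O_v$, the claim is proved.
\smallskip

{\it Step 4: the new module.} By Step 3 we can write
$$
e_i=\sum_\alpha w^\alpha e_{i,\alpha},\qquad e_{i,\alpha}\in E'^2.
$$
Let $L'$ be the $R'$-module generated by all the $e_{i,\alpha}$. It spans $E'^2$. We show that $F'$ is integral on $L'$.

Since $R'$ is normal, it suffices to check this after localizing at a prime of height one. Let $\varpi$ be a uniformizer there and $\mathfrak k$ the residue field. In a basis of the localization of $L'$, write $F'=\varpi^\nu F_1$, where $F_1$ has integral coefficients and nonzero reduction. We must prove $\nu\ge0$. Consider the vector
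$$
e=\sum_it_ie_i=\sum_{i,\alpha}t_iw^\alpha e_{i,\alpha}.
$$
The reductions of the $e_{i,\alpha}$ span $\mathfrak k^2$. Hence no nonzero linear form over $\overline{\mathfrak k}$ vanishes at the reduction of $e$. The reduction of $F_1$ is a product of such forms, so $F_1(e)$ has nonzero reduction in $\mathfrak k[t,w^{\pm1}]$. On the other hand,
$$
\varpi^\nu F_1(e)=F'(e)\in R[t]\subset R'[t,w^{\pm1}].
$$
Therefore $\nu\ge0$, and $(R',L',F')$ is a Thue datum over $T'$.
\smallskip

{\it Step 5: integrality.} A linear form $\lambda\in L'^\vee$ maps $L$ into $R'[w^{\pm1}]=\tilde R$. Since $\tilde R$ is flat over $R$, we have $\mathrm{Hom}_R(L,\tilde R)=\tilde RL^\vee$. Thus $R'[L'^\vee]$ is contained in $\tilde R[L^\vee]$, which is integral over $R[L^\vee]$. All the conditions (\ref{E:reduction}) hold.
\end{proof}

\section{End of the proof of Theorems \ref{T:Thue} and \ref{T:genus}}\label{S:end}

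Let $V$ be a locally closed subset of $T\times\Aff^b$. We fix one of the two ambient spaces $T\times\Aff^b$ and $T\times\PP^b$. Closures and $(\delta,Q)$-points refer to this choice. With the first choice the last $b$ coordinates are required to be integral, and with the second they are not.

\begin{lemma}\label{L:descent}
Assume that the closure of every irreducible subvariety of $V$ reduces to a variety of log general type. Given $\delta$, one can compute $\kappa_4$ such that, for each $Q\ge2$, every $(\delta,Q)$-point of $V$ lies on a functional solution of $V$ of type $(\kappa_4,\kappa_4\log Q)$.
\end{lemma}

\begin{proof}[\indent Proof]
We use induction on $\dim V$, and we may assume that $V$ is irreducible. Let $Z$ be its closure.

A reduction of $Z$ to a variety $Z'$ of log general type is certified by finitely many data over $\Qb$. These are the isogeny $\phi$, equations for $Z'$, rational expressions and monic equations which witness (\ref{E:reduction}), and a resolution of $Z'$ together with a nonzero section of $n(\calK+\Delta)-A$ for some $n$ and some very ample $A$. Such data can be enumerated and tested. By hypothesis the search terminates. Let $k_0$ be a number field over which the data found are defined. Put $\delta'=\delta[k_0:\Q]\deg\phi$, and let $\Sigma\subset Z'$ be given by Corollary \ref{C:height} for $\delta'$.

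The embedding of function fields defines a dominant rational map
$$
\Psi:\Gm^s\times Z'\dashrightarrow Z.
$$
By (\ref{E:reduction}), the map $(w,u',\Psi)$ is birational onto a component of the pull-back of $Z$ by $\phi$. Choose a dense open subset $U$ of $\Gm^s\times(Z'\setminus\Sigma)$ on which it is an open immersion into this component, with $\Psi(U)\subset V$. Shrink $U$ so that the coordinates of $\Psi$ are fixed quotients of polynomials in $w$ and in the coordinates of one affine chart of $Z'$, with denominators which do not vanish on $U$. The complement of $\Psi(U)$ in $V$ lies in a computable closed subset of smaller dimension, to which the induction hypothesis applies.

Now let $P=\Psi(w,z)$ be a $(\delta,Q)$-point, with $(w,z)\in U$. The point $z$ is defined over $k_0(P)(w,u')$, where $\phi(w,u')=u$. This field has degree $\le\delta'$. It is unramified outside $QQ_0$ for a computable integer $Q_0$ independent of $P$, because $\phi$ is finite and \'etale over $\Z[1/\deg\phi]$. Enlarge $Q_0$ so as to clear the denominators of the monic equations above. Then $z$ is a $(\delta',QQ_0)$-point of $Z'\setminus\Sigma$, whence
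$$
\rmh(z)\le\kappa_3\log(QQ_0).
$$
The map $\Psi(\,\cdot\,,z)$ is a functional solution on which $P$ lies. Its coefficients are values of fixed polynomials at the coordinates of $z$, so it has the required type.
\end{proof}

\begin{proof}[\indent Proof of Theorem $\ref{T:genus}$]
Take $T\times\PP^b$ as ambient space. The generic fibre of an irreducible subvariety of $V$ is finite or is a union of curves of geometric genus $\ge2$, since this is true of its general fibres. By Proposition \ref{P:genus}, Lemma \ref{L:descent} applies. The points in the statement are $(\delta,|QD_K|)$-points.
\end{proof}

\begin{proof}[\indent Proof of Theorem $\ref{T:Thue}$]
Let $V$ be defined by $F(u;x,y)=1$ and $\disc(u)\ne0$, with ambient space $T\times\Aff^2$. Let $Z$ be the closure of an irreducible subvariety of $V$, and let $B$ be the closure of its image in $T$.

If the generic fibre of $Z$ is finite, we use Proposition \ref{P:genus}. Otherwise this fibre is the whole curve $F=1$. In that case let $R$ be the normalization of the coordinate ring of $B$. Then $Z$ reduces, with $s=0$, to $Z(R,R^2,F)$, and we use Proposition \ref{P:Thue}. Hence Lemma \ref{L:descent} applies to $V$.

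Let $(u,x,y)$ be as in the theorem, and let $\mu^d=m$. Then $(u,x/\mu,y/\mu)$ is a $(d\delta,|dmQD_K|)$-point of $V$. Take the functional solution through it given by the lemma, and multiply its last two coordinates by $\mu$. Since $\rmh(\mu)\le\log|m|$, the result has the announced type.
\end{proof}

\section{Rational solutions}

\begin{proof}[\indent Proof of Corollary $\ref{C:rational}$]
The multiplicative relations between given algebraic numbers can be computed \cite{Ma}. So one can compute the intersection of a finitely generated group with a coset of a subtorus. By Theorem \ref{T:genus} with $b=0$, its intersection with any closed subvariety of the torus is therefore a computable finite union of cosets of subgroups.

Choose $Q$ with $\Gamma\subset(O^\times)^r$. It suffices to examine each of the finitely many functional solutions $\psi=(c\,\iota,x_1,\dots,x_b)$ provided by Theorem \ref{T:genus}. The set $\Gamma'$ of those $w$ with $c\,\iota(w)\in\Gamma$ is empty or is a computable coset of a finitely generated group. Let $K'$ be a finite Galois extension of $K$ over which $\psi$ and the points of $\Gamma'$ are defined.

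Consider the condition that no denominator vanishes at $w$, that $\psi(w)\in V$, and that every $x_j(w)$ is fixed by $\mathrm{Gal}(K'/K)$. It is a Boolean combination of polynomial equations in the tuple $(\sigma w)_\sigma$. By the first paragraph, it defines a computable Boolean combination of cosets in $\Gamma'$. Whether this set is empty is a sentence of Presburger arithmetic, hence is decidable.
\end{proof}

\section{Families with one exponent}\label{S:one}

Part (i) of the next lemma is a case of the effective Skolem--Mahler--Lech theorem \cite{Al,Go,Kr}. Part (ii) is an effective form of results of Corvaja and Zannier \cite{CZ} on quotients of recurrences and of Evertse \cite{Ev} on sums of $S$-units.

\begin{lemma}\label{L:sequence}
Let $c,\beta\in\Gm^s(\Qb)$, where the coordinates of $\beta$ are multiplicatively independent, and put $P_n=c\beta^n$ for $n\ge0$.

{\rm(i)} For any proper closed subset of $\Gm^s$, one can bound the indices $n$ such that $P_n$ belongs to it.

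{\rm(ii)} Let $f\in\Qb(w)$. Either $f$ is a Laurent polynomial and $\beta^\alpha$ is an algebraic integer for every monomial $w^\alpha$ of $f$, or one can bound the indices $n$ such that $f(P_n)$ is defined and is an algebraic integer.
\end{lemma}

\begin{proof}[\indent Proof]
We may assume $s\ge1$.

(i) By Theorem \ref{T:genus} with $b=0$, such a point satisfies one of finitely many equations $w^\alpha=a$ with $\alpha\ne0$. Since $\rmh(\beta^\alpha)>0$, this bounds $n$.

(ii) We apply Theorem \ref{T:Vojta} on birational models $p:\calX\to(\PP^1)^s$. By (i), the points $P_n$ avoid any given proper closed subset once $n$ exceeds a computable bound. Also $\rmh_A(P_n)=O(n)$. Thus, for any $\epsilon>0$ and all $n$ beyond a computable bound,
\begin{equation}\label{E:sequence}
\rmh_{\calK+\Delta}(P_n)\le N_S^{(1)}(\Delta,P_n)+\epsilon n.
\end{equation}
Write $f=a/b$ with coprime Laurent polynomials, and suppose that $f(P_n)$ is an algebraic integer.

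Assume first that $b$ has two distinct monomials $w^\alpha$ and $w^{\alpha'}$. Choose $\calX$ so that $f$ is a morphism to $\PP^1$ and $\Delta=p^{-1}(\partial)\cup f^{-1}(\infty)$ has simple normal crossings. Then $N_S^{(1)}(\Delta,P_n)$ is bounded. By Lemma \ref{L:forms}, $w^{\alpha-\alpha'}$ is a quotient of two sections of $\nu(\calK+\Delta)$ for some fixed $\nu$. Hence (\ref{E:sequence}) gives
$$
n\,\rmh(\beta^{\alpha-\alpha'})\le\nu\epsilon n+O(1).
$$
For small $\epsilon$ this bounds $n$.

Assume next that $f$ is a Laurent polynomial with a monomial $w^\alpha$ such that $|\beta^\alpha|_v>1$ at some finite place $v$. Choose $\calX$ so that the inverse image $\Delta$ of $\partial\cup\{f=0\}$ has simple normal crossings. Let $G$ be the divisor of $\omega$, viewed as a section of $\calK+\Delta$. By Lemma \ref{L:forms}, the polar divisor of $w^\alpha/f$ is at most $\nu G$ for some $\nu$.

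The components of $\Delta$ which do not lie over $\partial$ occur in $G$, because $\omega$ is regular over the torus. Take $S$ containing $v$ and so large that the $P_n$ do not meet the other components outside $S$. Split $\rmh_G=m_S(G,\cdot)+N_S(G,\cdot)$ into its proximity and counting parts. We have $N_S^{(1)}(\Delta,P_n)\le N_S(G,P_n)+O(1)$, so (\ref{E:sequence}) yields
$$
m_S(G,P_n)\le\epsilon n+O(1).
$$
But $|P_n^\alpha/f(P_n)|_v\ge|c^\alpha|_v\,|\beta^\alpha|_v^n$. Hence $m_S(G,P_n)\ge\kappa_5n-O(1)$, with $\kappa_5>0$ independent of $\epsilon$. Again $n$ is bounded.
\end{proof}

\begin{proof}[\indent Proof of Theorem $\ref{T:one}$]
After passing to residue classes, the roots of any finite collection of power sums generate a torsion-free group. The power sums are then Laurent polynomials in $\gamma^n$, where $\gamma\in\Gm^r(\Qb)$ has multiplicatively independent coordinates. In particular, by Lemma \ref{L:sequence} (i), the zero set of a power sum is ultimately periodic, with computable period and threshold.

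We may thus assume $F_n=F(\gamma^n;X,Y)$. Theorem \ref{T:Thue} provides finitely many functional solutions $(c\,\iota,x,y)$ which cover all integer solutions with nonzero discriminant. If $d\ge4$ and $m$ is a power sum, Theorem \ref{T:genus} does the same.

By Lemma \ref{L:sequence} (i), those with $s<r$ contribute only for bounded $n$. Suppose $s=r$. Choose $\beta$ with $\iota(\beta)=\gamma$. Its coordinates are multiplicatively independent. The equation $c\,\iota(w)=\gamma^n$ means that $w=c'\beta^n$, where $c'$ is one of the finitely many points with $c\,\iota(c')=1$.

By Lemma \ref{L:sequence} (ii), beyond a computable bound we need to keep only those pairs
$$
\bigl(x(c'\beta^n),\ y(c'\beta^n)\bigr)
$$
which are power sums whose roots are algebraic integers. Each such pair satisfies the equation for every $n$. It remains to see when its value is in $\Z^2$.

That the value is integral is a congruence condition modulo a common denominator of the coefficients, and so is ultimately periodic in $n$. That it is rational means that it equals all its conjugates. This is the vanishing of finitely many power sums, which is also ultimately periodic. All periods and thresholds are computable. We take for $q$ a common period and for $n^*$ a common threshold.
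\end{proof}

\section{Twists by units}\label{S:twists}

Let us check that the bound of \cite{LW2} now holds for every signature. Let $\alpha$ have degree $d\ge3$ and minimal polynomial $a_0X^d+\dots+a_d$ over $\Z$. Let $\varepsilon$ be a unit of $\Q(\alpha)$ such that $\alpha\varepsilon$ has $d$ distinct conjugates $u_1,\dots,u_d$. Let $x,y$ be nonzero integers, put $v_i=x-u_iy$, and assume $|a_0v_1\cdots v_d|\le m$ with $m\ge2$.

Then $P=(u,v)$ belongs to the set $V\subset\Gm^{2d}$ on which the $d$ points $(u_i,v_i)$ are collinear and each of the three lists $(u_i)$, $(v_i)$, $(u_i/v_i)$ has distinct entries. Its coordinates are units outside $Q=2|a_0^2a_dv_1\cdots v_d|$. By Theorem \ref{T:genus}, $P$ lies on a coset $c\,\iota(\Gm^s)$ contained in the closure of $V$, with $\rmh(c)=O(\log m)$.

We show that $u_i/u_j$ and $v_i/v_j$ are constant on this coset. Restrict to a one-parameter coset through $P$, with parameter $t$ equal to $1$ at $P$. There we have $v_i(t)=x(t)-u_i(t)y(t)$ with $x(t),y(t)\in\Qb(t)^\times$. Put $\tau_i=u_i(t)y(t)/x(t)$. For $i\ne j$, the functions $\tau_i/\tau_j$ and $(1-\tau_i)/(1-\tau_j)$, as well as their quotient, are monomials different from the constant $1$. So at each of the points $t=0$ and $t=\infty$, each of the values $0,1,\infty$ is taken by at most one $\tau_i$.

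For $z\in\{0,1,\infty\}$, let $\nu_i(z)$ be the sum of the multiplicities with which $\tau_i$ takes the value $z$ at these two points. The three vectors $\nu(z)\in\Z_{\ge0}^d$ have at most two nonzero entries each. They differ by constant vectors, because the quotients above are monomials. Since $d\ge3$, they are equal. As $\tau_i$ cannot take three values at two points, they are all zero. Hence $\tau_i/\tau_j$ and $(1-\tau_i)/(1-\tau_j)$ are constant, as claimed.

So $u_i/u_j$ and $v_i/v_j$ have height $O(\log m)$. The same is true of $\prod u_i$ and $\prod v_i$, hence of each $u_i$ and $v_i$, hence of $x$ and $y$. We obtain
$$
\max\{|x|,\ |y|,\ e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_6},
$$
with $\kappa_6$ effectively computable in terms of $\alpha$.

\section{Divisibility of power sums}\label{S:div}

Let $\mathcal{P}$ be the ring of functions of positive integers $n_0,\dots,n_{12}$ generated over $\Z$ by the $2^{n_i}$ and the $3^{n_i}$. We shall use the congruence
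\begin{equation}\label{E:congruence}
\frac{t^k-1}{t-1}\equiv k\pmod{t-1}
\end{equation}
to turn exponents into ordinary unknowns. This device is classical in work on Hilbert's tenth problem, and Dong \cite{Do} uses it with $t$ an indeterminate. When $t$ is an integer, it determines $k$ only if $k$ is known to be small. The conditions (a) and (d) below are designed to supply such a bound. For a related undecidability theorem about addition and divisibility, see Denef \cite{De}.

\begin{proposition}\label{P:div}
For every recursively enumerable set $\mathcal{R}$ of positive integers there are $A,B\in\mathcal{P}$, with $A$ everywhere positive, such that $n_0\in\mathcal{R}$ if and only if $A$ divides $B$ for some $n_1,\dots,n_{12}$.
\end{proposition}

\begin{lemma}\label{L:two}
Let $N$ be a positive even integer. Then $N$ is a power of $2$ if and only if there is an integer $c\ge1$ such that
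$$
(2^N-1)^3\ \big|\ 3\bigl((2^c-1)^2+(2^N-1)^2\bigr).
$$
\end{lemma}

\begin{proof}[\indent Proof]
Put $M=(2^N-1)/3\in\Z$ and $z=(2^c-1)/(2^N-1)\in\Q$. The divisibility says that $z^2+1\in M\Z$. It implies that $z$ is an integer and that $-1$ is a square modulo $M$. If an odd prime $p$ divided $N$, then $2^p-1$, which is prime to $3$, would divide $M$. This is impossible, since $2^p-1\equiv3\pmod4$.

Conversely, if $N=2^J$, then $M=\prod_{i=1}^{J-1}(2^{2^i}+1)$. The factors are pairwise coprime, and $-1$ is a square modulo each of them. Choose $k\ge1$ with $k^2\equiv-1\pmod M$, and take $c=kN$. By (\ref{E:congruence}), $z\equiv k\pmod M$.
\end{proof}

\begin{proof}[\indent Proof of Proposition $\ref{P:div}$]
By Matiyasevich's nine unknowns theorem \cite{Jo}, every recursively enumerable set has a Diophantine definition with nine unknowns. So there is $P\in\Z[z_0,\dots,z_9]$ such that $n_0\in\mathcal{R}$ if and only if
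$$
P(2^{n_0},k_1,\dots,k_9)=0
$$
has a solution in positive integers $k_i$. Let $g$ be the degree of $P$. Choose an integer $C\ge1$ such that $|P(z)|<2^{Cj}$ whenever $j\ge1$ and $|z_i|\le2^j$ for all $i$. Put $\ell=C+1$, write $j,N,c$ for $n_{10},n_{11},n_{12}$, and set
$$
z_i=2^j\,\frac{9^{n_i}-1}{9^N-1}\qquad(1\le i\le9).
$$
Consider the following divisibilities between elements of $\mathcal{P}$:
\begin{itemize}
\item[(a)] $2^{(\ell+1)j+4}\ \big|\ 9^N-1-2^{(\ell+1)j+3}$;
\item[(b)] $2^{n_0}\mid2^j$, and $2^{\ell j+3}\mid9^{n_i}-1$ and $2^{n_i}\mid2^N$ for $1\le i\le9$;
\item[(c)] $2^{g((\ell+1)j+3)+Cj}\ \big|\ (9^N-1)^gP(2^{n_0},z_1,\dots,z_9)$;
\item[(d)] the divisibility of Lemma \ref{L:two}.
\end{itemize}
We have $\ord_2(9^n-1)=\ord_2(n)+3$ for all $n\ge1$. Thus (a) means $\ord_2(N)=(\ell+1)j$. By Lemma \ref{L:two}, (a) and (d) hold for some $c$ if and only if $N=2^{(\ell+1)j}$. Assume this equality. Then (b) means
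$$
n_0\le j,\qquad n_i=2^{\ell j}k_i\quad\hbox{with integers}\quad1\le k_i\le2^j.
$$
Put $t=9^{2^{\ell j}}$, so that $t\equiv1\pmod{2^{\ell j}}$. By (\ref{E:congruence}) there are integers $h_i$ and $h$ with
$$
z_i=2^j\,\frac{k_i+2^{\ell j}h_i}{2^j+2^{\ell j}h}\equiv k_i\pmod{2^{Cj}\Z_2}.
$$
Therefore (c) means that $2^{Cj}$ divides $P(2^{n_0},k_1,\dots,k_9)$. By the choice of $C$, it means that this value is zero. Since $j$ may be taken as large as we please, the system (a)--(d) is solvable exactly when $n_0\in\mathcal{R}$.

It remains to merge the conditions. Those in (a), (b), (c) state that finitely many functions $b/2^e$ take integer values, where $b\in\mathcal{P}$ and $e$ is an affine linear form in the exponents with nonnegative integer coefficients. Such functions form a ring. For rational $f,f'$ we have
$$
\ord_2(f^2+ff'+f'^2)=2\min\{\ord_2f,\ \ord_2f'\}.
$$
Hence these conditions amount to a single one, say $b/2^e\in\Z$. Condition (d) reads $b'/(2^N-1)^3\in\Z$ with $b'\in\mathcal{P}$. The two denominators are coprime, so both fractions are integers if and only if their sum is an integer. We take
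$$
A=2^e(2^N-1)^3,\qquad B=b\,(2^N-1)^3+2^eb'.
$$
\end{proof}

\section{End of the proof of Theorem \ref{T:undec}}

Write $K=\Q(\theta)$ with $\theta$ an algebraic integer, and put $G(X,Y)=\mathrm{N}_{K/\Q}(Y-\theta X)$. By Thue's theorem, there is an integer $q\ge1$ such that $|x|<q$ for every integer solution of $G(x,y)=1$. With $A$ and $B$ from Proposition \ref{P:div}, define
$$
F_{\mathbf n}(X,Y)=G\bigl(q(AX-BY),\,Y\bigr).
$$
The substitution has determinant $qA\ne0$, which gives (i).

If $F_{\mathbf n}(x,y)=1$ with $(x,y)\in\Z^2$, the choice of $q$ forces $Ax=By$. Then $y^d=1$, so $A$ divides $B$. Conversely, if $A$ divides $B$, then $(B/A,1)$ is a solution. Now (ii) follows from Proposition \ref{P:div}, and the last assertion follows by taking $\mathcal{R}$ not recursive.\qed
\medskip

{\bf Remark.} We do not know the least number of exponents for which integer solvability is undecidable. By Theorems \ref{T:one} and \ref{T:undec}, it lies between $2$ and $12$.

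\end{document}
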